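# Arc Kayles, Trees and Hard Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding the winner of Arc Kayles is PSPACE-complete on trees. The game has a polynomial strategy on paths and on combs, and was recently shown to be hard on general graphs. We introduce a class of trees whose Sprague–Grundy values can be computed exactly, and use it to show that every value $m$ occurs on a tree with $O(m)$ vertices. These trees are then wired together to simulate a game played on a single register, which in turn evaluates quantified Boolean formulas.

## 1. An Example

Two players take turns on a finite graph. A move consists of choosing an edge and erasing both of its end vertices. The player who cannot move loses. This is Schaefer's *Arc Kayles* [Sch78]. On a path it is the octal game $0.07$. On a comb, which is a path with a leaf attached to every vertex, it is ordinary Kayles, $0.77$. Both games have ultimately periodic values [GuSm56], [BCG82].

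Write $g(X)$ for the Sprague–Grundy value of a graph $X$. It is the least nonnegative integer that is not the value of an option of $X$. The first player wins if and only if $g(X)\ne0$, and for a disjoint union we have $g(X+Y)=g(X)\oplus g(Y)$, where $\oplus$ is nim-addition. Isolated vertices are ignored throughout.

A *post* is a vertex with a marked pendant neighbour, its *leaf*. A *load* is a path of length two hanging from a post. Let $B_j$ be a single post with $j$ loads. For $j\ge1$ the options of $B_j$ have the values $0$, $1$ and $g(B_{j-1})$, which gives Table 1.

**Table 1.** A post with $j$ loads.

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $g(B_j)$ | 1 | 2 | 3 | 2 | 3 | 2 |

Now let $U$ consist of two adjacent posts $s,s'$, with one load at $s'$. Its value is $3$. Join $s$ to the post of $B_1$ by a path with three inner vertices. As we shall see, such a path normally acts as one spare move, which predicts the value $3\oplus2\oplus1=0$. The true value is $4$. One move on the new path leads to a position having exactly the predicted value, and this pushes the value up. Our results come from controlling when this accident happens.

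At the end of [Fra98], Fraenkel asked to narrow the gap between the polynomial game $0.137$, which is vertex Kayles on a path, and vertex Kayles on arbitrary graphs, which is PSPACE-hard. Arc Kayles on $X$ is vertex Kayles on the line graph of $X$, so it lies in this gap. Its complexity on general graphs was left open by Schaefer, and has now been settled by Bonnet [Bon26]. Our question is whether it has a polynomial strategy on trees. We show that it does not, unless $\mathrm P=\mathrm{PSPACE}$: *Arc Kayles is PSPACE-complete on trees* (Theorem 4).

In §2 we set up a calculus for joining trees. In §3 we introduce *springs*, which produce the accident on demand, and in §4 we make new springs from old ones. This yields trees with prescribed values in §5. In §6 we prove that an auxiliary game is hard, and in §7 we realize it on a tree. The final §8 compares the results with earlier work and lists some open problems.

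## 2. Posts and Links

**Notation and Definitions.**

(a) A *follower* of $X$ is a position reached from $X$ by zero or more moves. It is *proper* if at least one move was made.

(b) The *shift* of a move $X\to X'$ is $g(X)\oplus g(X')$, and $\Delta(X)$ is the set of all shifts of moves from $X$. Thus $0\notin\Delta(X)$ and $\Delta(X+Y)=\Delta(X)\cup\Delta(Y)$.

(c) Intervals consist of integers. A number in $[2^i,2^{i+1})$ has *level* $i$. For a finite set $\Lambda\subset\{2,3,\dots\}$, let $\langle\Lambda\rangle$ be the set of numbers whose level is in $\Lambda$. Put
$$\ell(\Lambda)=\min\{i\ge2:i\notin\Lambda\},\qquad \Lambda^+=\{\ell(\Lambda)\}\cup\{i\in\Lambda:i>\ell(\Lambda)\}.$$

**Lemma 1.** *Suppose that $y$ is not a marked leaf and that all its neighbours are posts. Then $X$ and $X-y$ have the same set of option values.*

**Proof.** Use induction on the number of edges. A move on an edge $yp$ has the same effect as erasing $p$ with its leaf in $X-y$. Every other move is common to both graphs and preserves the hypothesis. ∎

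We discard such vertices $y$ whenever they arise. The lemma also lets us connect trees, each containing a post, without changing the value of their sum.

Let $p_1,\dots,p_k$ be posts in distinct components of $X$. To *link* them, add a vertex $\tau$ and paths $p_iy_i\tau$, with new vertices $y_i$. Denote the result by $X[p_1,\dots,p_k]$. For $k=1$ this adds a load, and the move on the edge $y_1\tau$ is called *unloading*. The *deviation* of the link is
$$d(X;p_1,\dots,p_k)=g(X[p_1,\dots,p_k])\oplus g(X)\oplus1 .$$
It depends only on the components containing the $p_i$. The link is *slack* on $X$ if its deviation is $0$ on every follower of $X$ in which all the $p_i$ survive. For a post $p$ put
$$c_p(X)=g(X)\oplus g(X-p),\qquad h_p(X)=d(X;p).$$
Erasing $p$ with its leaf is a move, and so is unloading. Hence $c_p\in\Delta(X)$ and $h_p\ne1$.

**Lemma 2.** *Let $k\ge2$ and $\gamma=g(X)\oplus1$. The moves from $X[p_1,\dots,p_k]$ are of four kinds.*

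(a) *A move $X\to X'$ sparing all the $p_i$ leads to $X'[p_1,\dots,p_k]$.*

(b) *A move $X\to X'$ erasing some $p_i$ leads to $X'$ plus a detached edge.*

(c) *A move on $\tau y_i$ leads to $X$.*

(d) *A move on $p_iy_i$, called a* push *from $p_i$, leads to $X-p_i$ with the other posts linked. Its value is $\gamma\oplus\pi_i$, where $\pi_i=c_{p_i}(X)\oplus d(X;\text{the other posts})$.*

*If the deviation is $0$ after every move of kind* (a), *then the set of option values is*
$$\gamma\oplus\bigl(\Delta(X)\cup\{1,\pi_1,\dots,\pi_k\}\bigr).\tag1$$
*If moreover no $\pi_i$ is $0$, then the deviation on $X$ is $0$.*

**Proof.** In (b), $y_i$ becomes a leaf of $\tau$, so the other $y_j$ are discarded by Lemma 1. They are also discarded in (c). Parts (a) and (d) are immediate, and (1) follows. Finally, $\gamma\oplus(\Delta(X)\cup\{1\})$ is the set of option values of $X$ plus a detached edge. It contains every number below $\gamma$, and it does not contain $\gamma$. ∎

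We call $\pi_i$ the shift of the push. By induction, a link is slack if no push has shift $0$ in any follower. For a link of two posts $p,q$, the pushes have the shifts
$$c_p\oplus h_q\quad\text{and}\quad c_q\oplus h_p.\tag2$$

A post is *plain* in a position if $(c,h)=(1,2)$ or $(3,0)$. By Table 1, the post of every $B_j$ is plain. A post is *clean* in $X$ if $c\ne2$ and $h\ne3$ in every follower of $X$ in which it survives. The values $\ge4$ taken by $c$ and by $h$ in these followers are its *$c$-signals* and *$h$-signals*. Thus a clean post always has $c\in\{1,3\}$ or $c$ a signal, and $h\in\{0,2\}$ or $h$ a signal. By (2):

$(*)$ *A link between two clean posts is slack if no $c$-signal of either is an $h$-signal of the other.*

In particular, a link between a clean post and the post of $B_j$ is slack.

## 3. Springs

Let $Y$ be a forest with one or two components, each containing a distinguished post, its *anchor*. Suppose that the link of the anchors has deviation $3$ on $Y$, and that $g(Y)=\sigma<2^{\ell}$, where $\ell=\ell(\Lambda)$. We call $Y$ a *spring* of *type* $(\Lambda,\sigma)$ and *rank* $\ell$ in either of the following two cases.

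* *Single spring.* There is one anchor. It has $c=1$ in $Y$ and is clean in every proper follower, and $\Delta(Y)\cup\{1,2,3\}=\{1,2,3\}\cup\langle\Lambda\rangle$.
* *Double spring.* There are two anchors, both clean in $Y$. Their link is slack on every proper follower, and $\Delta(Y)\cup\{1,2\}=\{1,2\}\cup\langle\Lambda\rangle$.

For a double spring $3\notin\Delta(Y)$, so $\sigma\equiv0$ or $1\pmod4$. By the signals of a double spring we mean those of its anchors.

Let $F_j(Y)$ be the tree obtained from $B_j+Y$ by linking the post $f$ of $B_j$ with all the anchors. We call $f$ its *port*.

**Lemma 3.** *Let $Y$ be a spring of type $(\Lambda,\sigma)$ and rank $\ell$, and put $x=2^\ell\oplus\sigma$.*

(i) *$g(F_0)=\sigma$, and the port has $(c,h)=(1,x\oplus1)$. If $Y$ is double, then $\Delta(F_0)=\{1,2\}\cup\langle\Lambda\rangle$.*

(ii) *For $j\ge1$, $g(F_j)$ is $2^\ell$ if $j$ is odd and $2^\ell+1$ if $j$ is even, and the port has $(c,h)=(x,0)$. Also $\Delta(F_1)=\langle\Lambda^+\rangle$.*

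(iii) *In every other follower of any $F_j$ in which the port survives, it is plain.*

**Proof.** In a follower as in (iii), the link may have disappeared, become a detached edge, or become a load at $f$. It may also join $f$ to one clean anchor, and then it is slack by $(*)$. The remaining possibility is that it joins $f$ to both anchors $t,t'$ of a proper follower of $Y$. Then the three pushes have the shifts $c_f$, $c_t$, $c_{t'}$. These are nonzero, and the same holds in all further followers, so the link is again slack. All this is true for any number of loads at $f$, which proves (iii).

For $F_0$, apply (1) with $\gamma=\sigma$. The push from $f$ has shift $1\oplus3=2$. If $Y$ is double, the other pushes have the shifts $c_t,c_{t'}\in\Delta(Y)$. If $Y$ is single, the other push has shift $1\oplus2=3$. This gives $g(F_0)$ and $\Delta(F_0)$.

Let $j\ge1$ and $\gamma=\sigma\oplus g(B_j)\oplus1<2^\ell$. The push from $f$ now has shift $3\oplus3=0$. The other moves erasing $f$ have the shifts $2$ and $3$, and the pushes from the anchors have shifts in $\Delta(Y)\cup\{1\}$. So the options other than $F_{j-1}$ have the set of values
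$$\gamma\oplus\bigl([0,4)\cup\langle\Lambda\rangle\bigr)=[0,2^\ell)\cup\langle\Lambda^+\setminus\{\ell\}\rangle .\tag3$$
This gives $g(F_j)$ by induction on $j$, and it gives $\Delta(F_1)$. The values of $c$ and $h$ follow, since $g(F_j-f)=\sigma\oplus1\oplus(j\bmod2)$. ∎

Let $T,T'$ be disjoint trees with clean posts $t,t'$. We say that $T$ *matches* $T'$ if the following hold:

* $c_t(T)=h_{t'}(T')$ and $h_t(T)=0$;
* no other pair of followers of $T$ and $T'$ has $c_t=h_{t'}$;
* no pair of followers has $c_{t'}=h_t$.

**Lemma 4.** *Let $T$ match $T'$, and suppose that*
$$\Delta(T)\cup\Delta(T')\cup\{1,2\}=\{1,2\}\cup\langle\Lambda\rangle,\qquad \sigma=g(T)\oplus g(T')<2^{\ell(\Lambda)}.$$
*Suppose also that $\sigma$ is even or $2\in\Delta(T')$. Then $T+T'$ is a double spring of type $(\Lambda,\sigma)$.*

**Proof.** By (2), the link of $t$ and $t'$ is slack on every proper follower. On $T+T'$ itself, the pushes have the shifts $0$ and $c_{t'}\in\Delta(T')$. Apply (1) with $\gamma=\sigma\oplus1$. The only numbers below $2^{\ell(\Lambda)}$ that are not option values are $\gamma\oplus3$ and possibly $\gamma\oplus2$. If both are missing, then $\sigma$ is even, and $\gamma\oplus3$ is the smaller. So the deviation is $3$. ∎

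**Example.** Let $U$ be the tree of §1, and let $U'$ and $U''$ be $U$ with one and two loads at $s$. Their sets of option values are $\{0,1,2\}$, $\{0,2,3\}$ and $\{1,2,3\}$, so their values are $3$, $1$ and $0$. Hence $s$ has $(c,h)=(1,3)$ in $U$ and $(2,0)$ in $U'$. In every other follower of $U'$, the component of $s$ is some $B_j$.

Thus $U$ is a single spring of type $(\emptyset,3)$. The tree $A=F_1(U)$ is the one described in §1. By Lemma 3 it has value $4$ and $\Delta(A)=[4,8)$, and its port has the $c$-signal $7$ and the $h$-signal $6$.

Next let $A'=(U'+B_0)[s,f]$. A move of kind (a) leads to $F_0(U)$ or to a link between two copies of trees $B_j$, so (1) applies. Here $\gamma=1$, and the pushes have the shifts $0$ and $1$. The set of option values is $[0,4)$. Hence $g(A')=4$, $\Delta(A')=[4,8)$ and $c_f(A')=4$.

If we add a load at $f$, then $\gamma=2$ and the pushes have the shifts $2$ and $3$. Unloading $s$ or $f$ leads to $A$ or $A'$, both of value $4$. Every other option differs from $\gamma$ by a nonzero shift, and erasing $f$ gives the values $0$ and $1$. So the value is $2$, and $h_f(A')=7$.

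In the proper followers of $A'$ the port $f$ is plain, except in $F_0(U)$, where $(c,h)=(1,6)$. Therefore $A$ matches $A'$. By Lemma 4,
$$M=A+A'$$
is a double spring of type $(\{2\},0)$. Its rank is $3$, and all its signals have level $2$.

## 4. New Springs from Old

All the constructions below use disjoint copies of their ingredients.

Let $Y_1,Y_2$ be double springs of types $(\Lambda_1,\sigma_1)$ and $(\Lambda_2,\sigma_2)$, with the same rank $\ell$. Call them *compatible* if, for $i=1,2$, the spring $Y_{3-i}$ has neither the $h$-signal $2^\ell\oplus\sigma_i$ nor the $c$-signal $2^\ell\oplus\sigma_i\oplus1$. This certainly holds if neither spring has a signal of level $\ell$.

Form $D_j(Y_1,Y_2)$ from $B_j+Y_1+Y_2$ by adding two links. One joins the post $s$ of $B_j$ to the anchors of $Y_1$, and the other joins $s$ to the anchors of $Y_2$. Put $u=\sigma_1\oplus\sigma_2$ and $\Lambda=\Lambda_1\cup\Lambda_2$. Note that $u\le1$ or $u\ge4$.

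**Lemma 5.** *Let $Y_1,Y_2$ be compatible.*

(i) *$g(D_0)=u\oplus1$, $c_s(D_0)=1$ and $\Delta(D_0)=\{1,2\}\cup\langle\Lambda\rangle$.*

(ii) *In every follower of $D_1$ other than $D_0$ and $D_1$, the post $s$ is clean. Its only possible $c$-signals there are $2^\ell\oplus\sigma_i$, and its only possible $h$-signals are $2^\ell\oplus\sigma_i\oplus1$, for $i=1,2$.*

(iii) *If $u\le1$, then $D_0$ is a single spring of type $(\Lambda,u\oplus1)$, with anchor $s$.*

(iv) *If $u\ge4$, then $h_s(D_0)=u$ and $g(D_1)=0$. In $D_1$ the post $s$ has $(c,h)=(u\oplus1,0)$, and $\Delta(D_1)\subset\{u,u\oplus1,u\oplus2\}\cup\langle\Lambda^+\rangle$.*

**Proof.** Call $Y_i$ together with its link *side $i$*. Suppose that a move has been made on side $i$ and that $s$ survives. If that link still joins $s$ to an anchor, then it is slack. This is shown as in the proof of Lemma 3(iii), with a follower of $F_j(Y_{3-i})$ in place of $B_j$; compatibility is the hypothesis needed for $(*)$. So $s$ has the same $(c,h)$ as in a follower of some $F_j(Y_{3-i})$, which proves (ii).

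It also follows that the moves on side $i$ which spare $s$ lead from $D_j$ to the values
$$g(F_j(Y_{3-i}))\oplus\sigma_i\oplus1\oplus\delta,\qquad \delta\in\Delta(Y_i)\cup\{1\}.\tag4$$
Put $u_j=u\oplus(j\bmod 2)$. Erasing $s$ gives the value $u_j$ if we use its leaf, $u_j\oplus3$ if we use a push, and $u_j\oplus1$ if $j\ge1$ and we use a load.

For $j=0$ the option values therefore form the set $(u\oplus1)\oplus(\{1,2\}\cup\langle\Lambda\rangle)$. The numbers below $2^\ell$ that it misses are $u\oplus1$ and $u\oplus2$. The first is the smaller, which proves (i).

For $j\ge1$ the values (4) lie in $\langle\Lambda^+\rangle$, because $\delta$ does not have level $\ell$. The remaining option values of $D_1$ are $u$, $u\oplus1$ and $u\oplus2$. So $g(D_1)$ is $3$, $2$ or $0$ according as $u=0$, $u=1$ or $u\ge4$. Hence $h_s(D_0)=g(D_1)\oplus u$ is $3$ in the first two cases and $u$ in the third.

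If $u\ge4$, the only option value of $D_2$ below $4$ is $g(D_1)=0$. So $g(D_2)=1$ and $h_s(D_1)=0$. The other assertions are now immediate. ∎

We next obtain two operations on springs directly from Lemmas 3–5. In each case the signals listed in those lemmas show that the two trees match, and Lemma 4 gives the type.

**Raising.** Let $Y$ be a spring of type $(\Lambda,\sigma\oplus1)$ and $Y'$ a double spring of type $(\Lambda',\sigma)$, both of rank $\ell$. Then
$$\operatorname{Raise}(Y,Y')=F_1(Y)+F_0(Y')$$
is a double spring of type $(\Lambda\cup\Lambda'\cup\{\ell\},\,2^\ell+\sigma)$. All its signals have level $\ell$. We call such a spring *raised*.

**Lowering.** Let $Y_1,Y_2$ be compatible of rank $\ell$. Let $Y_0$ be a spring of type $(\Lambda_0,\sigma_0)$ and rank $\ell_0$, with $2^{\ell_0}\oplus\sigma_0=\sigma_1\oplus\sigma_2$. Then $\ell_0<\ell$, and
$$\operatorname{Lower}(Y_0;Y_1,Y_2)=F_1(Y_0)+D_0(Y_1,Y_2)$$
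is a double spring of type $(\Lambda_0^+\cup\Lambda_1\cup\Lambda_2,\,\sigma_0\oplus1)$. Each of its signals either has level $\ell_0$ or is listed in Lemma 5(ii).

The port of $F_1$ has a large $c$, but its $h$ is $0$. We also need a tree with the same shifts whose port has a large $h$. Let $Z$ be a raised spring with anchors $t,t'$, in the order given above. Put
$$G_j(Z)=(Z[t,t']+B_j)[t',f],$$
where $f$ is the post of $B_j$. We again call $f$ the port.

**Lemma 6.** *Let $Z$ be a raised spring of type $(\Lambda,\sigma)$ and rank $\ell$, and put $x=2^\ell\oplus\sigma$. Then $g(G_0)=2^\ell$, $\Delta(G_0)=\langle\Lambda^+\rangle$, and the port of $G_0$ has $(c,h)=(x\oplus3,x)$. Also $g(G_1)=\sigma\oplus1$. In every follower of any $G_j$, other than $G_0$ itself, the port is plain if it survives.*

**Proof.** Let $Z=\operatorname{Raise}(Y,Y')$, where $Y$ and $Y'$ have rank $m$. Thus $\sigma$ has level $m$, and $m\in\Lambda$. For $i,j\in\{0,1\}$ put
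$$X_{ij}=(F_i(Y)+F_j(Y'))[t,t'],\qquad X=X_{10}=Z[t,t'].$$
By the proof of Lemma 4,
$$g(X)=\sigma\oplus2,\qquad \Delta(X)=\{1,2,3\}\cup\langle\Lambda\rangle,\qquad c_{t'}(X)=2 .$$

We first examine $h_{t'}$. Once either of the two linked trees ceases to be of the form $F_i$, its port stays plain, and the link is slack by $(*)$. The link in $X_{00}$ is slack as well, since neither port has a $c$-signal there. Hence $g(X_{00})=0$.

In $X_{01}$ the number $\gamma$ has level $m$, and the moves in $F_1(Y')$ have all the shifts of level $m$. They reach every value below $2^m$, so $g(X_{01})\ge4$.

In $X_{11}$ we have $\gamma=1$, and removing the link gives the value $0$. Unloading $t'$ or $t$ leads to $X_{10}$ or $X_{01}$, whose values are at least $4$. Every other option differs from $\gamma$ by a nonzero shift. So $g(X_{11})=1$.

Consequently $h_{t'}(X)=\sigma\oplus2$, while in $X_{00}$ we have $c_{t'}=1$ and $h_{t'}\ge4$. In every other follower of $X$, the post $t'$ has the same $(c,h)$ as in a follower of $F_1(Y')$. Therefore $t'$ is clean in every proper follower of $X$, and there its link with $f$ is slack.

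For $G_0$, apply (1) with $\gamma=\sigma\oplus2$. The pushes have the shifts $0$ and $\sigma\oplus3\in\langle\Lambda\rangle$. So the option values form the set (3), which gives $g(G_0)$ and $\Delta(G_0)$.

For $j\ge1$ the pushes have the nonzero shifts $2$ and $\sigma\oplus1$. In $G_1$ we have $\gamma=\sigma\oplus1$, and the only option not covered by (1) is $G_0$. Its value $2^\ell$ is not $\gamma$. The value that it replaces in (1) is also attained by erasing $f$ with its leaf. So the deviation is $0$ in $G_1$, and then in every $G_j$ with $j\ge2$ by Lemma 2. The values of $c$ and $h$ follow. ∎

This gives a third operation, again by Lemma 4.

**Cancelling.** Let $Z$ be a spring of type $(\Lambda,\sigma)$ and $Z'$ a raised spring of type $(\Lambda',\sigma)$, both of rank $\ell$. Then
$$\operatorname{Cancel}(Z,Z')=F_1(Z)+G_0(Z')$$
is a double spring of type $(\Lambda^+\cup\Lambda'^+,0)$. All its signals have level $\ell$.

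## 5. Trees with Prescribed Values

A *carrier* is a double spring of type $(\Lambda,0)$ with $2\notin\Lambda$, all of whose signals have level at least $3$. Table 2 starts from the spring $M$ of §3 and produces a carrier $N_0$. It then produces two springs from an arbitrary carrier $N$ of type $(\Lambda,0)$. In each use of $D_0$, neither spring has a signal whose level is their common rank, so they are compatible.

**Table 2.** The first springs.

| spring | type | levels of its signals |
|---|---|---|
| $M$ | $(\{2\},0)$ | 2 |
| $Z_0=\operatorname{Raise}(D_0(M,M),M)$ | $(\{2,3\},8)$ | 3 |
| $N_0=\operatorname{Cancel}(Z_0,Z_0)$ | $(\{4\},0)$ | 4 |
| $P(N)=\operatorname{Raise}(D_0(N,N_0),N_0)$ | $(\Lambda\cup\{2,4\},4)$ | 2 |
| $Q(N)=\operatorname{Lower}(N;M,P(N_0))$ | $(\Lambda\cup\{2,4\},1)$ | 2, 3 |

**Theorem 1.** *Every $m\ge1$ is the value of a tree with $O(m)$ vertices. The tree contains a post and can be constructed in time polynomial in $m$.*

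**Proof.** By Lemma 1 and the binary expansion of $m$, it suffices to treat powers of $2$. The trees $B_0$, $B_1$, $A$, $F_1(M)$ and $F_1(Z_0)$ have the values $1$, $2$, $4$, $8$ and $16$.

The double springs $M$ and $Q(N_0)$ have rank $3$, and their values differ by $\oplus1$. Raising them in both orders gives two such springs of rank $5$. Each repetition increases the rank by one and doubles the size, up to an additive constant. So there is a spring of every rank $k\ge5$ with $O(2^k)$ vertices, and its tree $F_1$ has value $2^k$. ∎

The order of magnitude is best possible, since a value never exceeds the number of edges.

For the hardness proof we need to prescribe the signals as well as the values. We write $|X|$ for the number of vertices of $X$.

**Lemma 7.** *There are numbers $b_k=O(3^k)$, $k\ge3$, with the following property. From a carrier $N$ of type $(\Lambda,0)$ with $\Lambda\cap[3,k)\subset\{4\}$, we can construct a carrier $N'$ of type $(\Lambda',0)$ such that*
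$$\Lambda'\cup\{4\}=\Lambda\cup\{4\}\cup[3,k),\qquad |N'|\le|N|+b_k .$$

**Proof.** For $k=3$ take $N'=N$. The assertions for $k=4$ and $k=5$ are served by the same $N'$.

Let $k\ne4$ and $\Lambda\cap[3,k]\subset\{4\}$. Apply the assertion for $k$ to $N$ and to $N_0$, obtaining $N'$ and $N_0'$. Both $P(N')$ and $P(N_0')$ are raised, with rank $k$ and value $4$. So $\operatorname{Cancel}(P(N'),P(N_0'))$ is a carrier. Its set of levels consists of $k$ and the elements of $\Lambda\cup\{4\}$ above $k$. Apply the assertion for $k$ once more, to this carrier. This proves the assertion for $k+1$, with $b_{k+1}=3b_k+O(1)$. ∎

**Theorem 2.** *Let $K\ge5$. For every $a<2^{K-1}$ with $a\equiv0$ or $1\pmod4$, we can construct in time $2^{O(K)}$ a raised spring of type $([2,K],\,2^{K-1}+a)$.*

**Proof.** By Lemma 7 there is a carrier $N$ of size $O(3^K)$ whose set of levels, together with $4$, is $[3,K)$. The springs $P(N)$ and $Q(N)$ have the types $([2,K),4)$ and $([2,K),1)$, and they are compatible. Put
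$$N_K=\operatorname{Cancel}(P(N),P(N)),\qquad T=D_1(P(N),Q(N)).$$
Then $N_K$ is a carrier of type $(\{K\},0)$. By Lemma 5, $g(T)=0$ and $\Delta(T)\subset\langle\{2,K\}\rangle$. The post $s$ of $T$ has $(c,h)=(4,0)$. In the proper followers of $T$, its signals are the $h$-signal $5$ and numbers of level $K$.

For $3\le k<K$ and every $\sigma<2^k$ with $\sigma\equiv0$ or $1\pmod4$, we construct a double spring $Y_k(\sigma)$ of type $([2,k)\cup\{K\},\sigma)$. The one exception is $Y_3(0)=M$, whose type lacks the level $K$. This is harmless, since $M$ is always combined with a spring that has this level.

For $k=3$ put
$$\begin{aligned}
Y_3(4)&=\operatorname{Raise}(D_0(N_K,N_K),N_K),\\
Y_3(1)&=\operatorname{Lower}(N_K;M,Y_3(4)),\\
Y_3(5)&=T+D_0(M,Y_3(4)).
\end{aligned}$$
Here $M$ and $Y_3(4)$ are compatible, since they have rank $3$ and signals of level $2$. The tree $D_0(M,Y_3(4))$ has value $5$ and $h_s=4$, and its other signals have level $3$. So $T$ matches it, and Lemma 4 gives the type of $Y_3(5)$.

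Let $4\le k<K$ and $H=2^{k-1}$. For $a<H$ with $a\equiv0$ or $1\pmod4$, and for $\epsilon\in\{0,1\}$, put
$$\begin{aligned}
Y_k(H+a)&=\operatorname{Raise}(Y_{k-1}(a\oplus1),Y_{k-1}(a)),\\
W_\epsilon&=\operatorname{Lower}(N_K;Y_k(H+\epsilon),Y_k(H+4+\epsilon)),\\
Y_k(a)&=\operatorname{Lower}(Y_{k-1}(a\oplus1);Y_k(H+a),W_{a\bmod2}).
\end{aligned}$$
The springs in the first line have rank $k$ and signals of level $k-1$. So the second line is defined, and $W_\epsilon$ has rank $k$ and value $1$.

For the third line, note that the $c$-signals of $W_\epsilon$ of level $k$ have the parity of $\epsilon$, and its $h$-signals of level $k$ have the opposite parity. Hence $W_{a\bmod2}$ is compatible with $Y_k(H+a)$. Their values have the nim-sum $H\oplus a\oplus1$, as lowering requires, and the result has value $a$.

The required spring is $\operatorname{Raise}(Y_{K-1}(a\oplus1),Y_{K-1}(a))$. Each step from $k-1$ to $k$ multiplies the largest size so far by at most a constant, so all sizes are $2^{O(K)}$. ∎

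Put $R=2^{K-1}$, $V=2^{K+1}$ and $E=V+R$. Let $\Phi_a$ and $\Psi_a$ be the trees $F_1$ and $G_0$ of the spring in Theorem 2. By Lemmas 3 and 6, both have value $V$ and set of shifts $[V,2V)$. Their ports behave as in Table 3. In all other followers the ports are plain, even if loads are added.

**Table 3.** The ports of the two kinds of parts.

| position | $c$ | $h$ |
|---|---|---|
| $\Phi_a$, possibly with extra loads | $E\oplus a$ | $0$ |
| $\Phi_a$ with its port unloaded | $1$ | $E\oplus a\oplus1$ |
| $\Psi_a$ | $E\oplus a\oplus3$ | $E\oplus a$ |

## 6. A Game with One Register

An instance of the *register game* consists of a power of two $R$, a set $L\subset[1,R)$ of multiples of $4$, called *labels*, and a finite set $I$ of *items*. Each item $i$ has a label $e_i$, which it *blocks*, and a set $O_i\subset[1,R)$ of multiples of $4$.

For $S\subset I$, a label is *open in $S$* if no item of $S$ blocks it. A position is a pair $(S,w)$ with $w$ open in $S$. There are two types of moves.

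I. Move to $(S,w')$, where $w'<w$ is open in $S$.

II. *Use* an item $i\in S$: move to $(S\setminus\{i\},w\oplus o)$, where $o\in O_i$ and $w\oplus o$ is a label open in $S\setminus\{i\}$.

The player who cannot move loses.

**Theorem 3.** *Deciding whether the first player wins the register game from $(I,w_0)$ is PSPACE-hard, even if all numbers are written in unary.*

**Proof.** We reduce from the truth of $\exists x_1\forall x_2\cdots\exists x_n\,\varphi$, where $n$ is odd and $\varphi$ is a conjunction of clauses $C_1,\dots,C_m$ [StMe73]. Form a digraph on the nodes
$$p_0,\dots,p_{3n},\quad C_1,\dots,C_m,\quad \bar q_1,\dots,\bar q_n,\quad q_1,\dots,q_n .$$
Its arcs are $p_{j-1}\to p_j$, $\;p_{3n}\to C_j$ and $\bar q_i\to q_i$, together with $C_j\to q_i$ if $x_i$ occurs in $C_j$, and $C_j\to\bar q_i$ if $\neg x_i$ occurs in $C_j$.

Choose one positive integer for each node, each time taking the least one that is not a nim-sum of three earlier choices, repetitions allowed. These integers are polynomially bounded, and distinct pairs of them have distinct nim-sums. Multiply them by $4$, and assign them as labels $\lambda(v)$ in decreasing order along the above list of nodes. Let $R\ge16$ be the least power of two exceeding them. If $v\ne v'$, then adding $\lambda(v)\oplus\lambda(v')$ to a label gives a label only when it interchanges $\lambda(v)$ and $\lambda(v')$.

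There are two kinds of items.

* Each node $v\ne p_0$ has a *gate*. It blocks $\lambda(v)$, and its set is $\{\lambda(v')\oplus\lambda(v):v'\to v\}$.
* Each variable $x_i$ has a *switch*. It blocks $\lambda(q_i)$, and its set is $\{\lambda(p_{3i-2})\oplus\lambda(p_{3i-1})\}$.

Play starts at $w_0=\lambda(p_0)$. When a node is reached for the first time, its own gate has been used and all smaller labels are blocked. So the only moves available are along outgoing arcs, using the gates of their heads, with one exception.

At $p_{3i-1}$ the player may use switch $i$ and return to $p_{3i-2}$. The opponent's only move is then the move of type I back to $p_{3i-1}$, after which the first of the two must advance. The switch cannot be used on first reaching $p_{3i-2}$, since $p_{3i-1}$ is still blocked. Call $x_i$ true if its switch is used. The first player is to move at $p_{3i-1}$ exactly when $i$ is odd. Thus the players assign the variables in the order of the quantifiers.

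At $p_{3n}$ the second player chooses a clause, and the first player must choose one of its literals. The node $q_i$ can be entered only if $x_i$ is true, and whoever enters it wins. For the literal $x_i$, it is the first player who tries to enter $q_i$. For the literal $\neg x_i$, the first player moves to $\bar q_i$, and the second player tries to enter $q_i$. Hence the first player wins if and only if the formula is true. ∎

## 7. Planting the Register in a Tree

Take an instance of the register game, with $R=2^{K-1}$ and $K\ge5$. For $S\subset I$ we build a tree $X_S$ from copies of the trees $\Phi_a$ and $\Psi_a$, called *parts*, by linking their ports in pairs.

* There is one copy of $\Psi_0$, the *hub*.
* For each $w\in[0,R)\setminus L$, two *blockers* are linked to the hub. They are copies of $\Phi_w$ if $w\equiv0$ or $1\pmod4$, and of $\Psi_{w\oplus3}$ otherwise.
* For each $i\in S$, an *item part* $\Phi_{e_i}$ is linked to the hub. For each $o\in O_i$, a *helper* $\Psi_{e_i\oplus o}$ is linked to this item part.

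By Lemma 2, a follower of $X_S$ consists of followers of the parts, some links between their ports, and some detached edges. A load created by a push is counted with the part that receives it. Define the *nominal value* $\nu$ of such a position as the nim-sum of the values of its parts, together with a $1$ for each link and each detached edge.

A move within a part changes $\nu$ by its shift in that part. Removing a link or a detached edge changes $\nu$ by $1$. A push from $p$ to $q$ changes $\nu$ by $c_p\oplus h_q$, computed in the two parts separately. We call these changes *nominal shifts*.

The hub is *live* if it is exactly $\Psi_0$, with no load at its port.

**Lemma 8.** *Let $X$ be a follower of $X_S$.*

(i) *If the hub is not live, then $g(X)=\nu(X)$.*

(ii) *If the hub is live, then every number in $\nu(X)\oplus[V,2V)$ is an option value of $X$.*

**Proof.** We prove both parts together, by induction on the number of edges. The moves in a live hub have all the shifts in $[V,2V)$, and they leave it not live. This gives (ii).

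Suppose the hub is not live. We claim that no move has nominal shift $0$. Only pushes need to be checked. The port of the hub, if it survives, is plain, and all other ports are clean. So the pushes on its links have nonzero shifts. For an item part $\Phi_a$ and one of its helpers $\Psi_b$, Table 3 shows that a shift $0$ would require $a=b$ or $a\oplus b=2$. Neither holds, since $a\oplus b\in O_i$.

By induction, every option in which the hub is not live has its nominal value, which differs from $\nu(X)$. The hub can become live in only one way, namely by unloading $G_1$ to $G_0$. By Lemma 6 this move increases the value of the hub to $V$, and its nominal shift lies in $[V,2V)$. By (ii), the resulting position has an option of value $\nu(X)$, so its own value is not $\nu(X)$.

Finally, as in Nim, every number below $\nu(X)$ is the nominal value reached by a move that decreases one term of the nim-sum. Such a move does not make the hub live. Hence $g(X)=\nu(X)$. ∎

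Put $\rho(S)=g(X_S)\oplus\nu(X_S)$.

**Lemma 9.** *For $w\in[0,R)$, we have $\rho(S)=w$ if and only if $(S,w)$ is a position of the register game and the player to move from it loses.*

**Proof.** Write $\nu=\nu(X_S)$, so that $\nu\in\{0,1,V,V+1\}$. We go through the moves from $X_S$.

(a) *Moves in the hub, and pushes on its links.* These leave the hub not live, so they lead to their nominal values. By Table 3, the nominal shifts below $V$ that occur are exactly the numbers in $[0,R)\setminus L$, from the blockers, and the labels $e_i$ with $i\in S$.

(b) *Moves in other parts, and pushes from a helper to an item part.* These have nominal shifts in $[V,2V)$ and leave the hub live. By Lemma 8(ii), the resulting position has options of all the values in $\nu\oplus[0,V)$. So its own value is not among them.

(c) *Removing a link.* The result has nominal value $\nu\oplus1$. If $w$ is a label, then $w\oplus1$ is not, and at least one blocker of $w\oplus1$ is still linked to the hub. The push from that blocker leads to the value $\nu\oplus w$. So the result does not have the value $\nu\oplus w$ for any label $w$.

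(d) *The push from item part $i$ to its helper for $o\in O_i$.* The nominal shift is $o$. The port of the item part is erased, so the result is $X_{S\setminus\{i\}}$ plus a remainder without links. Its value is $\nu\oplus o\oplus\rho(S\setminus\{i\})$.

Let $w<R$. By (a), $\nu\oplus w$ is an option value unless $w$ is a label open in $S$. If $w$ is such a label, then by (a)–(d), $\nu\oplus w$ is an option value if and only if
$$\rho(S\setminus\{i\})=w\oplus o\quad\text{for some } i\in S,\ o\in O_i.\tag5$$

A number below $\nu\oplus w$ either lies in $\nu\oplus[V,2V)$, and is then an option value by Lemma 8(ii), or has the form $\nu\oplus w'$ with $w'<R$. For labels, $\nu\oplus w'<\nu\oplus w$ holds exactly when $w'<w$. Therefore $\rho(S)=w$ if and only if $w$ is open in $S$, condition (5) fails, and $\rho(S)$ is not a smaller open label.

This is the recursion for the losing positions of the register game. The lemma follows by induction on $|S|$ and $w$. ∎

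We can now prove the main result.

**Theorem 4.** *Deciding whether the first player wins Arc Kayles on a given tree is PSPACE-complete.*

**Proof.** A play has fewer moves than the tree has vertices, so the problem is in PSPACE.

Given a position $(I,w_0)$ from Theorem 3, construct $X_I$. By Theorem 2 this takes polynomial time, since $2^K=2R$. By Theorem 1, construct a tree $X'$ of value $\nu(X_I)\oplus w_0$. Join a new vertex to one post of $X_I$ and one post of $X'$. By Lemma 1, the resulting tree has the value
$$g(X_I)\oplus g(X')=\rho(I)\oplus w_0 .$$
By Lemma 9, this is nonzero if and only if the first player wins the register game from $(I,w_0)$. ∎

## 8. Epilogue

Theorem 4 places the line graphs of trees on the hard side of the gap described in [Fra98]. Thus vertex Kayles is PSPACE-complete even on claw-free block graphs. It also shows that Arc Kayles is hard on every class of graphs containing the trees, such as the bipartite, the chordal and the outerplanar graphs.

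The closest earlier result is Bonnet's theorem for general graphs [Bon26], which Theorem 4 strengthens and which our proof does not use. The partizan version is known to be hard on bipartite graphs [BLT26] and on planar graphs of degree at most three [TeYo26]. On the algorithmic side, Huggan and Stevens [HuSt16] studied cycles, wheels and subdivided stars with three paths, and exponential algorithms are given in [HKOY22]. For vertex Kayles, polynomial cases were found in [BoKr02] and [FlTr04]. Huggan and Stevens conjectured that the values of Arc Kayles are unbounded, and Dailly, Gledel and Heinrich [DGH19] proved this for general graphs. By Theorem 1, the largest value of a tree with at most $n$ vertices is $\Theta(n)$.

The last step in the proof of Theorem 3, in which one player chooses a clause and the other a literal, follows Schaefer's reduction for Geography [Sch78]. The greedy choice of labels is the usual construction of a Sidon set. A push of shift $0$ acts like a pass move, and links are a way of making a pass available in very few positions.

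The trees of Theorem 1 have bounded degree, but those of Theorem 4 do not, because the hub has many links. We do not know whether Arc Kayles remains hard on trees of bounded degree. Nor do we know its complexity on trees of bounded diameter, or on subdivided stars.

## References

1. [BCG82] E. R. Berlekamp, J. H. Conway and R. K. Guy [1982], *Winning Ways*, Academic Press, London.
2. [BLT26] K. Burke, J. Leman and C. Tennenhouse [2026], It's hard to PArcK, arXiv:2608.29441.
3. [BoKr02] H. L. Bodlaender and D. Kratsch [2002], Kayles and nimbers, *J. Algorithms* **43**, 106–119.
4. [Bon26] É. Bonnet [2026], Arc Kayles is PSPACE-complete, arXiv:2609.23777.
5. [DGH19] A. Dailly, V. Gledel and M. Heinrich [2019], A generalization of Arc-Kayles, *Internat. J. Game Theory* **48**, 491–511.
6. [FlTr04] R. Fleischer and G. Trippen [2004], Kayles on the way to the stars, in *Computers and Games*, Lecture Notes in Comput. Sci. **3846**, 232–245.
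7. [Fra98] A. S. Fraenkel [1998], Heap games, numeration systems and sequences, *Ann. Comb.* **2**, 197–210.
8. [GuSm56] R. K. Guy and C. A. B. Smith [1956], The $G$-values of various games, *Proc. Camb. Phil. Soc.* **52**, 514–526.
9. [HKOY22] T. Hanaka, H. Kiya, H. Ono and K. Yoshiwatari [2022], Winner determination algorithms for graph games with matching structures, arXiv:2211.05307.
10. [HuSt16] M. Huggan and B. Stevens [2016], Polynomial time graph families for Arc Kayles, *Integers* **16**, A86.
11. [Sch78] T. J. Schaefer [1978], On the complexity of some two-person perfect-information games, *J. Comput. System Sci.* **16**, 185–225.
12. [StMe73] L. J. Stockmeyer and A. R. Meyer [1973], Word problems requiring exponential time, *Proc. 5th ACM Symp. Theory of Computing*, 1–9.
13. [TeYo26] C. Tennenhouse and K. Yoshiwatari [2026], Planar PArcK is PSPACE-complete, arXiv:2611.20138.
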